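\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ii}{\mathcal I}
\newcommand{\Mm}{\mathcal M}
\newcommand{\hh}{\mathfrak h}
\newcommand{\E}{\mathsf E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pt}{\partial_\theta}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
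\newtheorem{ex}{Example}[section]

\begin{document}

\title[The Heisenberg limit under control of bounded strength]
{Integration by parts for quantum jump processes and the Heisenberg
limit under control of bounded strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the estimation of the parameter $\theta$ in the Hamiltonian
$\theta G$ of $N$ finite-dimensional probes, which are exposed for a time
$T$ to Markovian noise with jump operators $L_j$. Noiseless ancillas of any
size are allowed. In contrast with the known ``Hamiltonian not in Lindblad
span'' criterion, the control acting on a probe has finite strength
$\Omega$. The attainable precision is governed by the \emph{depth} $\ell$ of
$G$, the least $n$ such that $G$ is a linear combination of operators $A^*B$,
where $A$ and $B$ are products of at most $n$ jump operators.

We obtain three results. First, the Heisenberg order $(NT)^2$ of the quantum
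Fisher information is attainable with bounded $\Omega$ if and only if
$\ell=\infty$. For $2\le\ell<\infty$, strength of order $(NT)^{1/(\ell-1)}$
is necessary and sufficient. Second, for one probe under autonomous control
the optimal information is $\min(T^2,\Omega^{\ell-1}T)$, up to a logarithmic
factor. Third, for one probe under time-dependent control of fixed, large
enough strength, it lies between $T^{2-4/(\ell+1)}$ and $T^{2-4/(\ell+3)}$,
and at every finite depth there is a model attaining the upper exponent.
\end{abstract}

\subjclass[2020]{Primary 81P50; Secondary 81S22, 81P73, 60G55}
\keywords{Lindblad equation, quantum Fisher information, Heisenberg limit,
autonomous error correction, jump configurations}
\maketitle

\section*{Introduction}

The object of this paper is the master equation
\begin{equation}\label{master}
\dot\rho=\sum_{x=1}^N\Bigl(-i\theta[G^x,\rho]+\sum_{j=1}^\nu\Dd[L_j^x]\rho\Bigr)
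+\mathcal C_t\rho,\qquad
\Dd[L]\rho=L\rho L^*-\tfrac12\{L^*L,\rho\}.
\end{equation}
It describes $N$ probes, each with the state space $\Hh=\mathbb C^d$, and a
noiseless ancilla. The signal $G=G^*$ and the jump operators
$L_1,\dots,L_\nu$ are given, and the superscript $x$ shows on which probe an
operator acts. The control $\mathcal C_t$ is chosen by an experimenter who
wants to estimate $\theta$ from the state at time $T$. Without noise, the
Fisher information can be of order $(NT)^2$, which is called the
\emph{Heisenberg limit}. Noise usually reduces it to the order $NT$, the
\emph{standard quantum limit}. For which $G$ and $L_j$ can a control of finite
strength restore the Heisenberg limit? If it cannot, how fast must the
strength grow, and what is attainable at a fixed strength?

Two groups of results bear on these questions. In the first one the control is
unlimited: any operation on probes and ancillas can be made instantly and as
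often as one likes. Error correction was brought into this setting in
\cite{AVAR,DSFK,KLSL}, and the case of a qubit was treated in \cite{SSKD}. The
general answer is due to Zhou, Zhang, Preskill and Jiang \cite{ZZPJ}; its
negative part was also obtained by Demkowicz-Dobrza\'nski, Czajkowski and
Sekatski \cite{DCS}. The Heisenberg limit is attainable if
\begin{equation}\label{hnls}
G\notin\Span\{1,\ L_j,\ L_j^*,\ L_j^*L_k\},
\end{equation}
and otherwise the standard limit cannot be exceeded. The same dichotomy holds
for repeated uses of a fixed channel \cite{ZJ21}. The latter result covers
instantaneous operations made at a fixed spacing, but not a control that acts
together with the noise. When \eqref{hnls} holds, the theory of unlimited
control does not restrict the order of the Fisher information at all.

In the second group, error correction has a finite rate. Particular schemes
were analysed in \cite{RSZM,SMMN}. For a given code and an engineered
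dissipation of rate $\Omega$, Lebreuilly, Noh, Wang, Girvin and Jiang
\cite{Leb} characterized when logical errors can be suppressed to the order
$\Omega^{-c}$. The work closest to ours is that of Kwon, Fischer, Lee and Jiang
\cite{KFLJ}. They obtain such a suppression for sensing, without ancillas,
provided that $G$ commutes with all $L_j$ and a certain linear system has a
solution in probability vectors. As regards precision, these papers give
sufficient conditions or evaluate chosen schemes. Other restrictions on the
experimenter, such as limited sets of operations or faulty operations, are
studied in \cite{Z24,SXZ,Con}, and finite control rates for non-Markovian noise
in \cite{ST}.

Our purpose is to estimate from both sides the supremum of the Fisher
information over \emph{all} protocols of a given strength. We assume nothing
about the model except $d<\infty$, and nothing about the size of the ancilla.

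The first problem is the Heisenberg limit itself. We show that under bounded
control \eqref{hnls} has to be replaced by a stronger condition, in which
products of jump operators of every length appear. For the models that satisfy
only \eqref{hnls}, we find the exact order of the strength that the Heisenberg
limit requires.

The second problem is the best precision of an autonomous sensor, that is, of
one probe with a time-independent control. We determine it up to a logarithmic
factor, jointly in the time and the strength.

The third problem is whether time-dependent control does better. It does, and
the dichotomy between the two limits then breaks down: for a large class of
models the optimal information grows faster than $T$ and slower than $T^2$, in
both cases by a power.

The upper bounds start from the purification method \cite{FI,EMD}: a part of
the $\theta$-derivative of the state which can be imitated by an operator on
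the environment carries no information. The operators used in
\cite{SSKD,DCS,ZZPJ} act at one instant, and this is why only the span in
\eqref{hnls} appears there. We use the freedom in the \emph{moments} of the
jumps. Our operators remove several jumps from the record of the noise and
insert several others at nearby moments. A bounded control has no time to react
between these moments, so the group of jumps acts almost as one product of jump
operators. Operators of this type are known in quantum probability as
Maassen--Meyer kernels \cite{Mey}. For the lower bounds we extend the code of
\cite{ZZPJ} to products of jump operators, and we take its two codewords close
to each other, as in \cite{ZJ20}. We also use the known device of compensating
the evolution between jumps by a Hamiltonian \cite{AWM}.

Section 1 contains the statements, and Section 2 contains examples and a
discussion. The calculus on jump configurations is developed in Section 3 and
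gives the upper bounds in Section 4. The general lower bounds are proved in
Section 5, and the sharpness of the upper exponent in Section 6.

\section{Main results}

\subsection{Protocols and the depth of a signal}
We assume that $G$ is not a multiple of the identity. Norms of operators are
operator norms. The positive constants $c,C,\Omega_0$, and those implied by
$O(\cdot)$, depend only on $G,L_1,\dots,L_\nu$. The values of $c$ and $C$ may
change from line to line.

\begin{dfn}
A \emph{protocol} consists of a finite-dimensional ancilla $\Kk$, an initial
state on $\hh=\Hh^{\otimes N}\otimes\Kk$, a control $\mathcal C_t$, and finitely
many quantum channels on $\Kk$, applied at prescribed moments. None of these
depends on $\theta$. The control is a finite sum of terms
\[
-i[V(t),\,\cdot\,]+\sum_k\Dd[C_k(t)],\qquad V(t)=V(t)^*,
\]
with piecewise continuous coefficients. Each term is attached to a non-empty
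set of probes, and acts only on these probes and on $\Kk$. Its \emph{size} is
$\|V(t)\|+\|\sum_kC_k(t)^*C_k(t)\|$.

The protocol has \emph{strength at most $\Omega$} if, for every probe and every
$t$, the sizes of the terms attached to that probe add up to at most $\Omega$.
It is \emph{autonomous} if the coefficients are constant and no channels are
applied.
\end{dfn}

The channels on $\Kk$ do not count towards the strength. Thus measurements of
the ancilla, feedback and computation may be arbitrarily fast. Only the access
to the probes is limited.

Let $\rho_\theta$ be the state at time $T$. Its quantum Fisher information
\cite{BC} at $\theta=0$ is
\begin{equation}\label{qfi}
\Ii=\sup\bigl\{(\pt\tr O\rho_\theta|_{\theta=0})^2:\ O=O^*,\ \tr O^2\rho_0\le1\bigr\}.
\end{equation}
Write $F_N(T,\Omega)$ for the supremum of $\Ii$ over the protocols of strength
at most $\Omega$, and $F_N^\aut(T,\Omega)$ for the supremum over the autonomous
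ones.

\emph{Remark.} Another reference value of $\theta$, or an additional known
Hamiltonian of the probe, can be absorbed in the control. This changes
$\Omega$ by an additive constant.

For a word $\beta=(\beta_1,\dots,\beta_q)$ in the letters $1,\dots,\nu$, put
$|\beta|=q$ and $L_\beta=L_{\beta_q}\cdots L_{\beta_1}$, with $L_\emptyset=1$.

\begin{dfn}
Let $\Ss_n=\Span\{L_\alpha^*L_\beta:|\alpha|,|\beta|\le n\}$. The \emph{depth}
of $G$ is
\[
\ell=\inf\{n: G\in\Ss_n\}\in\{1,2,\dots,\infty\}.
\]
\end{dfn}

Condition \eqref{hnls} means that $\ell\ge2$. The spaces
$\Span\{L_\beta:|\beta|\le n\}$ stop growing by $n=d^2-1$, so a finite depth is
less than $d^2$. All our estimates are expressed through the quantity
\[
\tau=\frac{NT}{\Omega^{\ell-1}}\quad(\ell<\infty),\qquad\qquad
\tau=0\quad(\ell=\infty).
\]
In the statements below $T\ge1$ and $\Omega\ge\Omega_0$, where $\Omega_0\ge1$
is large enough.

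\subsection{The Heisenberg limit}

\begin{thm}\label{t1}
For every $N\ge1$,
\[
\frac{c}{1+\tau}\le\frac{F_N^\aut(T,\Omega)}{(NT)^2}
\le\frac{F_N(T,\Omega)}{(NT)^2}\le\frac{C}{(1+\tau)^{2/(\ell+1)}} .
\]
\end{thm}

The two ratios stay away from zero exactly when $\tau$ stays bounded. This
gives the following criterion.

\begin{cor}\label{c1}
Let $NT\to\infty$.

$\mathbf a.$ The Heisenberg limit is attainable with bounded strength if and
only if $G\notin\bigcup_n\Ss_n$.

$\mathbf b.$ If $2\le\ell<\infty$, then it is attainable if and only if
$\Omega\,(NT)^{-1/(\ell-1)}$ is bounded away from zero.
\end{cor}

\subsection{Autonomous control}
For one probe, the lower bound of Theorem \ref{t1} is almost exact in the
autonomous class.

\begin{thm}\label{t2}
Let $\ell<\infty$ and $N=1$. Then
\[
\frac{c}{1+\tau}\le\frac{F_1^\aut(T,\Omega)}{T^2}
\le C\,\frac{\ln^{4\ell}(2+\tau)}{1+\tau}.
\]
\end{thm}

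\subsection{Time-dependent control}

\begin{thm}\label{t3}
Let $\ell<\infty$ and $N=1$. Then
\[
\frac{c}{(1+\tau)^{4/(\ell+1)}}\le\frac{F_1(T,\Omega)}{T^2}
\le\frac{C}{(1+\tau)^{4/(\ell+3)}} .
\]
\end{thm}

The upper bound is the best possible one in terms of the depth. For $\ell=1$
this follows from Theorem \ref{t1}, and for the other depths from the next
theorem.

\begin{thm}\label{t4}
For every $2\le\ell<\infty$ there is a model of depth $\ell$, with $d=\ell+2$
and one jump operator, for which
$F_1(T,\Omega)\ge cT^2(1+\tau)^{-4/(\ell+3)}$.
\end{thm}

\section{Examples and discussion}

\subsection{Computing the depth}
For many kinds of noise, infinite depth can be described in terms of symmetry.

\begin{prop}
Suppose that $\Span\{1,L_1,\dots,L_\nu\}$ is closed under taking adjoints. Then
$\ell=\infty$ if and only if some operator commutes with every $L_j$ but not
with $G$.
\end{prop}

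\begin{proof}
In this case $\bigcup_n\Ss_n$ is the unital $*$-algebra generated by the $L_j$,
and this algebra equals its bicommutant.
\end{proof}

In particular, if such a noise acts irreducibly, then no signal can be
estimated at the Heisenberg limit with bounded control.

\begin{ex}
For a qubit with $G=\sigma_z$ and $L_1=\sigma_x$, every $\Ss_n$ with $n\ge1$
equals $\Span\{1,\sigma_x\}$. So $\ell=\infty$, and a fixed strength is enough.
\end{ex}

\begin{ex}
Let $L_1=a$ be the annihilation operator of an oscillator truncated to $d$
levels, and let $G=(a^*a)^k$, $1\le k<d$. The diagonal elements of $\Ss_n$ are
the polynomials in $a^*a$ of degree at most $n$, so $\ell=k$. A Kerr signal
under photon loss ($k=2$) satisfies \eqref{hnls}. By Corollary \ref{c1}, its
Heisenberg limit nevertheless needs a strength proportional to $NT$.
\end{ex}

\begin{ex}\label{parity}
Let the probe consist of $n$ qubits, with $L_j=\sigma_z^{(j)}$ and
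$G=\sigma_z^{(1)}\cdots\sigma_z^{(n)}$. Then $\ell=\lceil n/2\rceil$. The number
$\ell-1=\lfloor(n-1)/2\rfloor$ is the order of correction reached for this
model in \cite{KFLJ} with a repetition code. Theorem \ref{t1} shows that no
protocol keeps the Heisenberg order for times much longer than
$\Omega^{\ell-1}$.
\end{ex}

\subsection{Overview for one probe}
Fix $\Omega\ge\Omega_0$ and let $T\to\infty$. There are three cases.
\begin{itemize}
\item If $\ell=1$, then $F_1\asymp T$, as under unlimited control.
\item If $\ell=\infty$, then $F_1\asymp T^2$, again as under unlimited control.
\item If $2\le\ell<\infty$, then unlimited control gives the order $T^2$, while
\[
cT\le F_1^\aut\le C_\Omega T\ln^{4\ell}T,\qquad
cT^{\max(1,\,2-\frac4{\ell+1})}\le F_1\le C_\Omega T^{2-\frac4{\ell+3}}.
\]
\end{itemize}
Thus every model with $4\le\ell<\infty$, for instance Example \ref{parity} with
$n\ge7$, lies strictly between the two usual limits. For all these models
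time-dependent control beats autonomous control by a power of $T$. By Theorem
\ref{t4} the same can happen at depth $2$, where the order $T^{6/5}$ occurs.

We do not determine the exponent of $F_1$ for every individual model, and we do
not know whether a logarithm is needed in Theorem \ref{t2}. The upper bounds
apply in particular to purely Hamiltonian and to ancilla-free protocols. Our
lower bounds use both noiseless ancillas and dissipative control.

\section{Jump configurations and integration by parts}

\subsection{Basic constructions}
In proving upper bounds we may assume that the initial state is a unit vector
$\psi_0$ and that no channels are applied. Indeed, enlarge $\Kk$ so that the
initial state becomes pure and the channels become unitary. This cannot
decrease \eqref{qfi}. Then conjugate the state at each time by the product of
the unitaries applied so far. They act on $\Kk$ only, so this removes them
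without changing $G^x$, $L_j^x$ or the strength.

Let $J_j(t)$ be the list of all jump operators in \eqref{master}, those of the
control included. We call the indices $j$ \emph{marks}. Let $H(t)$ be the full
Hamiltonian, and let $U(t,s)$ be the propagator generated by
$-iH(t)-\frac12\sum_jJ_j(t)^*J_j(t)$. It is a contraction.

For an interval $I=[a,b)$, let $\Gamma(I)$ be the set of configurations
\[
\sigma=\{(t_1,j_1),\dots,(t_n,j_n)\},\qquad a<t_1<\dots<t_n<b,\quad n=|\sigma|\ge0.
\]
Integration in $d\sigma$ means summation over $n$ and the marks, and Lebesgue
integration over the moments. Put
\[
K_I(\sigma)=U(b,t_n)J_{j_n}(t_n)U(t_n,t_{n-1})\cdots J_{j_1}(t_1)U(t_1,a).
\]
The Dyson expansion of \eqref{master} in the jump terms shows that its
propagator in the Heisenberg picture is
\begin{equation}\label{dyson}
P_{a,b}A=\int_{\Gamma(I)}K_I(\sigma)^*AK_I(\sigma)\,d\sigma .
\end{equation}
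This is a unital contraction, and $P_{a,b}=\id+\int_a^bP_{a,s}\Ll_s\,ds$, where
$\Ll_s$ is the adjoint of the generator in \eqref{master}. A term of the
generator that acts on none of the probes carrying $A$ annihilates $A$. Hence,
at $\theta=0$,
\begin{equation}\label{slow}
\|P_{s,t}A-A\|\le C\Omega(t-s)\|A\|
\end{equation}
whenever $A$ acts on at most two probes and trivially on $\Kk$. If $N=1$, then
moreover $\|\Ll_s\|\le C\Omega$ on all operators.

The formula $(W_I\psi)(\sigma)=K_I(\sigma)\psi$ defines an isometry
$W_I:\hh\to L^2(\Gamma(I);\hh)$. Up to null sets
$\Gamma([a,b))=\Gamma([a,t))\times\Gamma([t,b))$, and in this sense
$W_{[a,b)}=W_{[t,b)}W_{[a,t)}$. With $\mathbf G=\sum_xG^x$, Duhamel's formula gives
\begin{equation}\label{duh}
i\pt W_I=\int_IW_I[t]\,dt,\qquad W_I[t]=W_{[t,b)}\mathbf GW_{[a,t)},\qquad
W_I^*W_I[t]=P_{a,t}\mathbf G .
\end{equation}
In the same way, adding a term $V(t)$ to the Hamiltonian changes $W_I$ by at
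most $\int_I\|V(t)\|\,dt$ in norm. In the rest of this section and in Section 4,
everything is evaluated at $\theta=0$.

\subsection{Operators that exchange jumps}
Let $\ell<\infty$ and $|I|\le2\ell$. A \emph{kernel for the probe $x$} is a
bounded measurable function $k(\xi,\eta)$ on $\Gamma(I)^2$ that vanishes unless
$|\xi|,|\eta|\le\ell$ and all marks in $\xi,\eta$ belong to the operators
$L_j^x$. Put
\[
(Y[k]\Phi)(\sigma)=\sum_{\xi\subset\sigma}\int k(\xi,\eta)\,
\Phi\bigl((\sigma\setminus\xi)\cup\eta\bigr)\,d\eta .
\]
We consider $Y[k]$ on the functions with $\|\Phi(\sigma)\|\le R^{|\sigma|+1}$
for some $R$. This domain lies in $L^2$, contains the range of $W_I$, and is
preserved by $Y[k]$. Clearly $Y[k]$ commutes with the operators on $\hh$.

\begin{lem}\label{l31}
{\rm 1)} One has
\[
\la\Phi,Y[k]\Phi'\ra=\iint k(\xi,\eta)\int
\la\Phi(\sigma\cup\xi),\Phi'(\sigma\cup\eta)\ra\,d\sigma\,d\xi\,d\eta .
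\]
In particular, $Y[k]$ and $Y[k^\dagger]$ are adjoint on the above domain, where
$k^\dagger(\xi,\eta)=\overline{k(\eta,\xi)}$. If $k'$ is a kernel for another
probe, the same formula holds for $Y[k]Y[k']$, with the weight
$k(\xi,\eta)k'(\xi',\eta')$ and the sets $\xi\cup\xi'$, $\eta\cup\eta'$.

{\rm 2)} Let $t_1<\dots<t_n$ be the moments of $\xi\cup\eta$, and let $J$ be the
jump operator at $t_i$. Put $\Lambda_iA=J^*A$ if this point is in $\xi$, and
$\Lambda_iA=AJ$ if it is in $\eta$. Then
\begin{equation}\label{symbol}
\int K_I(\sigma\cup\xi)^*K_I(\sigma\cup\eta)\,d\sigma
=P_{a,t_1}\Lambda_1P_{t_1,t_2}\Lambda_2\cdots P_{t_{n-1},t_n}\Lambda_n1 .
\end{equation}

{\rm 3)} $\displaystyle\|Y[k]W_I\|^2\le C\int\Bigl(\int|k(\xi,\eta)|\,d\eta\Bigr)^2d\xi$.
\end{lem}

\begin{proof}
Splitting a product of two simplices according to the order of the moments
gives
\begin{equation}\label{mecke}
\int\sum_{\xi\subset\sigma}f(\xi,\sigma\setminus\xi)\,d\sigma
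=\iint f(\xi,\sigma)\,d\xi\,d\sigma .
\end{equation}
This yields 1). For the product we apply it twice, noting that the two kernels
involve disjoint sets of marks. For 2), cut $\sigma$ at $t_1,\dots,t_n$, use
\eqref{dyson} on each piece, and recall that $P_{t_n,b}1=1$.

For 3), let $n_x(\sigma)$ be the number of points of $\sigma$ whose marks belong
to the $L_j^x$. The sum defining $Y[k]$ has at most $2^{n_x(\sigma)}$ non-zero
terms. By the Cauchy inequality and \eqref{mecke},
\[
\|Y[k]W_I\psi\|^2\le2^\ell\iint2^{n_x(\sigma)}
\Bigl\|\int k(\xi,\eta)K_I(\sigma\cup\eta)\psi\,d\eta\Bigr\|^2d\sigma\,d\xi .
\]
The function $q(t)=\int2^{n_x(\sigma)}\|K_{[s,t)}(\sigma)\psi\|^2d\sigma$ satisfies
\[
q'(t)=\int2^{n_x(\sigma)}\sum_j\|L_j^xK_{[s,t)}(\sigma)\psi\|^2d\sigma\le Cq(t),
\]
because for all other marks the gain and the loss terms cancel. Using this
between consecutive points of $\eta$, we get
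$\int2^{n_x(\sigma)}\|K_I(\sigma\cup\eta)\psi\|^2d\sigma\le C\|\psi\|^2$.
Minkowski's inequality in $\eta$ now gives 3).
\end{proof}

We use these operators to imitate the signal. A multiple of the identity can be
subtracted from $G$ without changing \eqref{master}. So we fix a representation
\begin{equation}\label{repr}
G=\sum_{\alpha,\beta}\bigl(g_{\alpha\beta}L_\alpha^*L_\beta
+\bar g_{\alpha\beta}L_\beta^*L_\alpha\bigr),\qquad
|\alpha|,|\beta|\le\ell,\quad|\alpha|+|\beta|\ge1 .
\end{equation}
Let $f_n$, $1\le n\le2\ell$, be bounded real functions of $t_1<\dots<t_n$ in $I$.
We call them \emph{weights}. For $|\alpha|=p$, $|\beta|=q$ and $n=p+q$, define a
kernel for the probe $x$ by $k_{\alpha\beta}(\xi,\eta)=f_n(t_1,\dots,t_n)$ if
\[
\xi=\{(t_i,\alpha_i)\}_{i\le p},\qquad\eta=\{(t_{p+i},\beta_i)\}_{i\le q},
\qquad t_1<\dots<t_n,
\]
and by $k_{\alpha\beta}=0$ otherwise. For such $\xi,\eta$ one has
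$\Lambda_1\cdots\Lambda_n1=(L_\alpha^*L_\beta)^x$. Finally, define the symmetric
operator
\begin{equation}\label{X}
X^x=\sum_{\alpha,\beta}\bigl(g_{\alpha\beta}Y[k_{\alpha\beta}]
+\bar g_{\alpha\beta}Y[k_{\alpha\beta}^\dagger]\bigr).
\end{equation}

\subsection{A bound for the Fisher information}
Take intervals $\Delta_m\subset I_m=[a_m,b_m)\subset[0,T)$ such that the
$\Delta_m$ are disjoint and each $I_m$ meets at most $\varkappa$ of the $I_{m'}$,
itself included. Let $T_0$ be the measure of $[0,T)\setminus\bigcup_m\Delta_m$.
Choose weights on each $I_m$, let $X_m$ be the sum over $x$ of the operators
\eqref{X}, and put
\[
Z_m=\int_{\Delta_m}W_{I_m}[t]\,dt-X_mW_{I_m}.
\]
The next lemma is a version, for overlapping intervals, of the purification
bound for sequential protocols; compare \cite{SSKD,KGAD}.

\begin{lem}\label{l32}
$\displaystyle\tfrac12\sqrt\Ii\le\Bigl(\varkappa\sum_m\|Z_m\|^2\Bigr)^{1/2}
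+\sum_m\|W_{I_m}^*Z_m\|+\|\mathbf G\|T_0$.
\end{lem}

\begin{proof}
Let $\Psi=W_{[0,T)}\psi_0$ and $X=\sum_mX_m$, where $X_m$ acts on the part of
the configuration in $I_m$. If $O=O^*$ acts on $\hh$, then
$\la O\Psi,X\Psi\ra$ is real. This gives the integration-by-parts formula
\[
\pt\la\Psi,O\Psi\ra=2\operatorname{Re}\la O\Psi,-i\Phi\ra,\qquad
\Phi=i\pt\Psi-X\Psi,
\]
and therefore $\sqrt\Ii\le2\|\Phi\|$. By \eqref{duh}, $\Phi$ differs from
$\sum_mW_{[b_m,T)}Z_mW_{[0,a_m)}\psi_0$ by at most $\|\mathbf G\|T_0$.

Write $Z_m=W_{I_m}W_{I_m}^*Z_m+Z_m^\perp$. The first summands give the second
term of the bound. The vectors $\Phi_m=W_{[b_m,T)}Z_m^\perp W_{[0,a_m)}\psi_0$
have norms at most $\|Z_m\|$. If $I_m$ lies to the left of $I_{m'}$, then
$\la\Phi_m,\Phi_{m'}\ra$ contains the factor $W_{I_{m'}}^*Z_{m'}^\perp=0$. Hence
$\|\sum_m\Phi_m\|^2\le\varkappa\sum_m\|Z_m\|^2$.
\end{proof}

Taking $X=0$ in this proof gives $\Ii\le4\|G\|^2(NT)^2$ for any depth. So the
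upper bounds need a proof only for $\ell<\infty$ and $\tau\ge1$.

\section{Upper bounds}

\subsection{Many probes: the upper bound in Theorem \ref{t1}}
Divide $[0,T)$ into $\lceil T\Omega\tau^{1/(\ell+1)}\rceil$ equal intervals
$I_m=\Delta_m$. Let $\delta$ be their length and $\eps=\Omega\delta$. Then
$\delta\le\eps\le1$ and $\eps\asymp\tau^{-1/(\ell+1)}$. Take the constant weights
$f_n=n!\,\delta^{1-n}$, each of which has integral $\delta$. We fix one interval
$I=[a,b)$ and write $W=W_I$.

By statement 3) of Lemma \ref{l31}, $\|X^xW\|^2\le C\delta^{2-\ell}$. Suppose
that $\xi\cup\eta$ in \eqref{symbol} involves at most two probes. Removing the
propagators one at a time from right to left and using \eqref{slow}, we see that
\eqref{symbol} equals $\Lambda_1\cdots\Lambda_n1+O(\eps)$. The maps $\Lambda_i$
of different probes commute. Hence statement 1) and \eqref{repr} give
\begin{equation}\label{two}
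W^*X^xW=\delta G^x+O(\delta\eps),\qquad
W^*X^xX^{x'}W=\delta^2G^xG^{x'}+O(\delta^2\eps)\quad(x\ne x').
\end{equation}
Put $Q^x=X^xW-\delta WG^x$. Then $\|Q^x\|^2\le C\delta^{2-\ell}$, and by
\eqref{two}, $(Q^x)^*Q^{x'}=O(\delta^2\eps)$ for $x\ne x'$. Thus
\[
\Bigl\|\sum_xQ^x\Bigr\|^2\le C(N\delta^{2-\ell}+N^2\delta^2\eps).
\]
Next, with $P=P_{a,t}$, estimate \eqref{slow} gives
\[
\|G^xW_{[a,t)}-W_{[a,t)}G^x\|^2
=\|P((G^x)^2)-G^xP(G^x)-P(G^x)G^x+(G^x)^2\|\le C\eps .
\]
So $\|\int_IW[t]\,dt-\delta W\mathbf G\|^2\le CN^2\delta^2\eps$. Together with
\eqref{duh}, \eqref{slow} and \eqref{two}, this yields
\[
\|Z_m\|^2\le C(N\delta^{2-\ell}+N^2\delta^2\eps),\qquad
\|W_{I_m}^*Z_m\|\le CN\delta\eps .
\]
Apply Lemma \ref{l32} with $\varkappa=1$ and $T_0=0$. Since $\delta\le\eps T$,
\[
\Ii\le C\bigl(NT\delta^{1-\ell}+N^2T\delta\eps+N^2T^2\eps^2\bigr)
\le C(NT)^2\bigl(\tau^{-1}\eps^{1-\ell}+\eps^2\bigr).
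\]
Both terms in the last bracket are of order $\tau^{-2/(\ell+1)}$. \qed

\subsection{One probe: the upper bounds in Theorems \ref{t2} and \ref{t3}}
Now $N=1$, and we use weights with vanishing moments. Let $h=1/\Omega$,
$0<\eps\le1$, $\delta=\eps h$ and $r\in\mathbb N$. Let $p_j$ be the Legendre
polynomials on $[0,1]$, normalized by $p_j(0)=1$, so that
$\int_0^1p_j^2=(2j+1)^{-1}$. Put
\[
w(u)=\delta^{-1}\sum_{j<r}(2j+1)p_j(u/\delta),\qquad0\le u\le\delta,
\]
and $w=0$ elsewhere. By orthogonality,
\begin{equation}\label{w}
\int w=1,\qquad\int u^jw(u)\,du=0\quad(0<j<r),\qquad
\|w\|_2^2=r^2/\delta,\qquad\|w\|_1\le r.
\end{equation}
Take $\Delta_m=[mh,(m+1)h)$ and $I_m=[mh,(m+2\ell)h)$ for all $m\ge0$ with
$I_m\subset[0,T)$. Then $\varkappa\le4\ell$ and $T_0\le2\ell$. Fix one pair
$\Delta\subset I$, with left endpoint $a$, and put
\[
f_n(t_1,\dots,t_n)=\mathbf 1_\Delta(t_1)\prod_{i=1}^{n-1}w(t_{i+1}-t_i).
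\]

Let $|\alpha|=p$ and $|\beta|=q$. For $k_{\alpha\beta}$, the integral in
statement 3) of Lemma \ref{l31} equals $h\|w\|_2^{2(p-1)}\|w\|_1^{2q}$ if
$p\ge1$. For $k_{\alpha\beta}^\dagger$ it is at most
$h\|w\|_1^{2p}\|w\|_2^{2(q-1)}$ if $q\ge1$, by Young's inequality. In the
remaining cases ($p=0$ and $q=0$, respectively) it equals
$h^2\|w\|_1^{2(n-1)}$. Hence $\|Z_m\|^2\le Ch\delta^{1-\ell}r^{4\ell}$, and
Lemma \ref{l32} gives
\begin{equation}\label{one}
\frac{\Ii}{T^2}\le C\Bigl(\frac{\eps^{1-\ell}r^{4\ell}}{\tau}
+\frac1{h^2}\max_m\|W_{I_m}^*Z_m\|^2\Bigr).
\end{equation}
By \eqref{duh}, \eqref{symbol} and \eqref{repr}, $W_{I_m}^*Z_m$ is a fixed linear
combination of the operators
\begin{equation}\label{bias}
B_{\alpha\beta}=\int_\Delta dt_1\int\prod_{i=1}^{n-1}w(u_i)\,
P_{a,t_1}\bigl[\Lambda_1P_{t_1,t_2}\Lambda_2\cdots P_{t_{n-1},t_n}\Lambda_n1
-\Lambda_1\cdots\Lambda_n1\bigr]\,du
\end{equation}
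and their adjoints, where $t_{i+1}=t_i+u_i$.

\emph{The autonomous case.} Take $\eps=1$. Now $P_{s,t}=e^{(t-s)\Ll}$ is a
contraction semigroup with $\delta\|\Ll\|\le C$. By Taylor's formula and
\eqref{w},
\[
\Bigl\|\int w(u)e^{u\Ll}\,du-\id\Bigr\|\le\frac{r(\delta\|\Ll\|)^r}{r!}\le Ce^{-r}.
\]
The integrations over the $u_i$ in \eqref{bias} separate, so
$\|B_{\alpha\beta}\|\le Che^{-r}$. With $r=\lceil\ln(2+\tau)\rceil$, estimate
\eqref{one} becomes the upper bound of Theorem \ref{t2}.

\emph{The general case.} Take $r=2$. The generator may oscillate arbitrarily
fast, so we cannot expand it in time. The cancellation comes from the
integration over $t_1$. We have
\[
P_{t_i,t_{i+1}}=\id+\int_{t_i}^{t_{i+1}}\Ll_s\,ds+O(\eps^2),\qquad
P_{a,t_1}=P_{a,s}+O(\eps)\quad(t_1\le s\le t_n).
\]
Put $R_i(s)=P_{a,s}\Lambda_1\cdots\Lambda_i\Ll_s\Lambda_{i+1}\cdots\Lambda_n1$.
This operator does not depend on $t_1$ or $u$, and $\|R_i(s)\|\le C\Omega$.
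Substituting in \eqref{bias}, we obtain
\[
B_{\alpha\beta}=\sum_{i=1}^{n-1}\int\mu_i(s)R_i(s)\,ds+O(h\eps^2),
\]
where
\[
\mu_i(s)=\int\prod_jw(u_j)\Bigl(\int_\Delta\mathbf 1_{\{t_i<s\le t_{i+1}\}}\,dt_1\Bigr)du .
\]
The inner integral is at most $\delta$. It vanishes for
$s\notin[a,a+h+n\delta]$. For $s\in[a+n\delta,a+h]$ it equals $u_i$, and then
$\mu_i(s)=0$ by \eqref{w}. Thus $|\mu_i|\le C\delta$, and $\mu_i$ is supported
by a set of measure at most $2n\delta$. It follows that
\[
\|B_{\alpha\beta}\|\le C(\Omega\delta^2+h\eps^2)\le Ch\eps^2 .
\]
So $\Ii/T^2\le C(\eps^{1-\ell}/\tau+\eps^4)$. The choice
$\eps=\tau^{-1/(\ell+3)}$ gives the upper bound of Theorem \ref{t3}. \qed

\section{Lower bounds}

In all our protocols the ancilla contains a \emph{logical qubit} with basis
$|\pm\ra$, prepared in the state $\chi=(|+\ra+|-\ra)/\sqrt2$. The whole evolution
is diagonal in this basis. We call $\Theta=2\tr\la+|\rho_\theta|-\ra$ the
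\emph{coherence}. The observables $e^{i\phi}|-\ra\la+|+e^{-i\phi}|+\ra\la-|$ have
square $1$ and mean $\operatorname{Re}(e^{i\phi}\Theta)$. Hence
\begin{equation}\label{coh}
\Ii\ge|\pt\Theta|^2,
\end{equation}
where derivatives are always taken at $\theta=0$. We put $\kappa=\Omega/3$. By
the choice of $\Omega_0$, we may assume that $\kappa$ exceeds any given constant.

\subsection{The code}
Let $m=\ell-1$ if $\ell<\infty$, and $m=d^2$ otherwise. Let $G_\perp$ be the
component of $G$ orthogonal to $\Ss_m$ in the Hilbert--Schmidt product. It is
self-adjoint and traceless, and $g=\tr G_\perp^2>0$. Consider
$\Ee=\Hh\otimes\Hh$, where the second factor belongs to the ancilla. Take a
maximally entangled unit vector $\psi\in\Ee$. For $0<\lambda\le\lambda_0$, with
$\lambda_0$ small, put $\psi_\lambda=(1-\lambda dG_\perp)^{1/2}\psi$. For every
operator $A$ on the probe,
\begin{equation}\label{code}
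\la\psi_\lambda,A\psi_\lambda\ra=\la\psi,A\psi\ra-\lambda\tr G_\perp A .
\end{equation}

Let $E_n=\Span\{L_\beta\psi:|\beta|\le n\}$ and $E_{-1}=\{0\}$. By \eqref{code},
the families $L_\beta\psi$ and $L_\beta\psi_\lambda$, $|\beta|\le m$, have the same
Gram matrix. So $L_\beta\psi\mapsto L_\beta\psi_\lambda$ defines an isometry on
$E_m$, which differs from the inclusion by $O(\lambda)$. By the Gram--Schmidt
process it extends to a unitary $R$ on $\Ee$ with $\|R-1\|\le C\lambda$. For an
operator $A$ on the probe, write $A^+=A$ and $A^-=R^*AR$. Then
\begin{equation}\label{agree}
L_j^+=L_j^-\ \text{on }E_{m-1},\qquad L_j^\pm E_n\subset E_{n+1}\quad(n<m).
\end{equation}

Next we correct the evolution between jumps. Let $D=\frac12\sum_jL_j^*L_j$. Let
$\Pi_n$ be the orthogonal projection on $E_n\ominus E_{n-1}$ for $n<m$, and let
$\Pi_m$ be the one on $E_{m-1}^\perp$. Put
\[
B^\pm=-\sum_n\Pi_nD^\pm\Pi_n-2\sum_{n<n'}\Pi_nD^\pm\Pi_{n'} .
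\]
Since $B^\pm+(B^\pm)^*=-2D^\pm$, we have $B^\pm=-iV^\pm-D^\pm$ with self-adjoint
$V^\pm$ and $\|V^\pm\|\le C$. Both $B^+$ and $B^-$ preserve each $E_n$ with $n<m$.
By \eqref{agree}, the compressions of $D^+$ and $D^-$ to $E_{m-1}$ are equal, so
$B^+=B^-$ on $E_{m-1}$. Also $\|B^+-B^-\|\le C\lambda$.

For $\sigma\in\Gamma([0,s))$, let $\psi_s^\pm(\sigma)=K^\pm_{[0,s)}(\sigma)\psi$,
where $K^\pm$ is built from the Hamiltonian $V^\pm+\theta G^\pm$ and the jump
operators $L_j^\pm$. These are unit vectors in $L^2$. Put
$y(s)=\la\psi_s^-,\psi_s^+\ra$.

\begin{lem}\label{l51}
At $\theta=0$ one has $|\pt y(s)+i\lambda gs|\le C\lambda s^2$. If $\ell=\infty$,
then $y(s)=1$. If $\ell<\infty$, then
\[
|1-y(s)|\le C\lambda s^\ell e^{Cs},\qquad
1-\operatorname{Re}y(s)\le C\lambda^2s^\ell e^{Cs}.
\]
\end{lem}

\begin{proof}
By the Dyson expansion, $y(s)=\la\psi,(e^{s\Mm}1)\psi\ra$, where
\[
\Mm A=(B^--i\theta G^-)^*A+A(B^+-i\theta G^+)+\sum_j(L_j^-)^*AL_j^+ .
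\]
The maps $e^{s\Mm}$ have the form $A\mapsto(W^-)^*AW^+$ with isometries $W^\pm$,
so they are contractions. At $\theta=0$ both $\Mm1$ and $\pt\Mm1=i(G^--G^+)$ are
$O(\lambda)$. By \eqref{code}, the mean of the latter in $\psi$ is $-i\lambda g$.
Differentiating $y'(s)=\la\psi,(e^{s\Mm}\Mm1)\psi\ra$ in $\theta$, we get
$\pt y'(s)=-i\lambda g+O(\lambda s)$. This proves the first claim.

Now let $\theta=0$. If $\ell=\infty$, then $E_{m-1}=E_m$, so the two evolutions
never leave this space and coincide. Let $\ell<\infty$. The two evolutions
coincide up to and including the $m$-th jump. Therefore
$\psi_s^+(\sigma)-\psi_s^-(\sigma)$ vanishes if $|\sigma|<m$, and has norm at
most $C\lambda s$ if $|\sigma|=m$. If $|\sigma|=n>m$, then replacing the factors
one at a time bounds this norm by $\lambda(n+s)C^{n}$. Moreover,
$\|\psi_s^\pm(\sigma)\|\le C^n$, and the set $\{|\sigma|=n\}$ has measure
$(\nu s)^n/n!$. It remains to sum over $n$ in the identities
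\[
1-y=\la\psi_s^+-\psi_s^-,\psi_s^+\ra,\qquad
2(1-\operatorname{Re}y)=\|\psi_s^+-\psi_s^-\|^2 .\qedhere
\]
\end{proof}

Adjoin to $\Ee$ a qubit, called the \emph{label}, and conjugate the state by the
fixed unitary $1\otimes|+\ra\la+|+R\otimes|-\ra\la-|$. This changes neither the
sizes of the control terms nor the Fisher information. We describe the next two
protocols in this frame. In both of them we apply the Hamiltonian
$\sum_{z=\pm}V^z\otimes|z\ra\la z|$. Then, as long as the label is $z$, the vector
$\psi$ evolves into $\psi_s^z$.

\subsection{Poisson resets: the lower bounds in Theorems \ref{t1} and \ref{t2}}
Consider first one probe, and let the label be the logical qubit. Start from
$\psi\otimes\chi$ and use the jump operators $\sqrt\kappa\,|\psi\ra\la e_k|\otimes1$,
where $(e_k)$ is an orthonormal basis of $\Ee$. This protocol is autonomous, and
its strength is at most $\kappa+C\le\Omega$. It resets $\Ee$ to $\psi$ at the
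points of a Poisson process of rate $\kappa$. If these points cut $[0,T]$ into
intervals of lengths $s_i$, then
\[
\Theta=\E\prod_iy(s_i).
\]

Each interval starts at $0$ or at a Poisson point, and its length is dominated by
an exponential variable of rate $\kappa$. So, for fixed $j$ and large $\kappa$,
\begin{equation}\label{pois}
\E\sum_is_i^je^{Cs_i}\le CT\kappa^{1-j}.
\end{equation}
At $\theta=0$ put $\phi=\operatorname{Im}y$ and $S=\sum_i\phi(s_i)$. Let
$\vartheta=\lambda^2T\kappa^{1-\ell}$, with $\vartheta=0$ if $\ell=\infty$. Since
$|y|\le1$, we have $\phi^2\le2(1-\operatorname{Re}y)$ and hence
$|y-e^{i\phi}|\le2(1-\operatorname{Re}y)$. By Lemma \ref{l51} and \eqref{pois},
\begin{equation}\label{phase}
\E\Bigl|\prod_iy(s_i)-e^{iS}\Bigr|\le C\vartheta .
\end{equation}
The Poincar\'e inequality for Poisson processes \cite[Theorem 18.7]{LP} states
that $\Var S\le\kappa\int_0^T\E(D_tS)^2dt$, where $D_tS$ is the change in $S$
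caused by adding a point at $t$. For $\ell<\infty$ we have
$|D_tS|\le C\lambda s^\ell e^{Cs}$, where $s$ is the length of the interval
containing $t$. This length is dominated by a sum of two independent exponential
variables. For $\ell=\infty$ we have $S=0$. In both cases
\begin{equation}\label{var}
\Var S\le C\vartheta .
\end{equation}
Since $|\E e^{i(S-\E S)}-1|\le\frac12\Var S$, it follows that
$|\Theta|\ge1-C\vartheta$ at $\theta=0$.

Next, $\pt\Theta=\E\sum_i\pt y(s_i)\prod_{j\ne i}y(s_j)$. Replace $\pt y(s_i)$ by
$-i\lambda gs_i$, and then restore the missing factor $y(s_i)$ in the product. By
Lemma \ref{l51} and \eqref{pois}, the total error is at most $C\lambda T/\kappa$.
Since $\sum_is_i=T$, we get
\[
|\pt\Theta+i\lambda gT\Theta|\le C\lambda T/\kappa .
\]
Choose $\lambda^2=c_0/(1+\tau)$ with a small constant $c_0$, where $\tau$ refers
to $N$ probes. Then $\vartheta\le Cc_0/N$. For small $c_0$ and large $\kappa$,
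\[
|\Theta|\ge1-\frac1{2N},\qquad|\pt\Theta|\ge\frac{\lambda gT}4 .
\]

Now give each of the $N$ probes its own copy of this ancilla and control, and
prepare the labels in the state $(|+\ra^{\otimes N}+|-\ra^{\otimes N})/\sqrt2$.
The coherence between the two components is $\Theta^N$. As in \eqref{coh},
\[
\Ii\ge N^2|\Theta|^{2N-2}|\pt\Theta|^2\ge c\lambda^2(NT)^2\ge\frac{c(NT)^2}{1+\tau}.
\]
This is the lower bound in Theorems \ref{t1} and \ref{t2}. \qed

\subsection{Timed resets: the lower bound in Theorem \ref{t3}}
Here the label $z$ and the logical qubit $\zeta$ are two different qubits. We
arrange that they become correlated only when two resets occur in quick
succession. Fix $\lambda=\lambda_0$, and let $0<\eps\le1$, $\delta=\eps/\kappa$.

Add a classical register, the \emph{stage}, with values $0,1,2,3$. At every
multiple of $\delta$, a channel on the ancilla advances it by the rule
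$0\to1\to2\to3\to3$. For every $k$, and in the last line also for every $z$, use
the following jump operators on $(\Ee\otimes\text{label})\otimes\text{logical
qubit}\otimes\text{stage}$:
\begin{align*}
&\sqrt\kappa\sum_{\zeta=\pm}|\psi,\chi\ra\la e_k,\zeta|\otimes|\zeta\ra\la\zeta|\otimes|3\ra\la1|,\\
&\sqrt\kappa\sum_{\zeta=\pm}|\psi,\chi\ra\la e_k,-\zeta|\otimes|\zeta\ra\la\zeta|\otimes|3\ra\la2|,\\
&\sqrt\kappa\;|\psi,\chi\ra\la e_k,z|\otimes1\otimes|0\ra\la3| .
\end{align*}
The last family is switched off after the time $T-3\delta$. The strength is at
most $\kappa+C\le\Omega$. We start from $\psi\otimes\chi\otimes\chi$ in stage $3$.

A jump from stage $3$ opens a \emph{cycle}. Stage $0$ lasts for some time
$u\le\delta$, and then one of three things happens.
\begin{itemize}
\item A jump occurs at a time $v\in(0,\delta)$ after the start of stage $1$. This
has density $\frac\kappa2e^{-\kappa v}$. It selects $z=\zeta$, and so multiplies
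the coherence by $y(u+v)$.
\item A jump occurs at a time $v\in(0,\delta)$ after the start of stage $2$. This
has the same density. It selects $z=-\zeta$, and so multiplies the coherence by
$\overline{y(u+\delta+v)}$.
\item Neither jump occurs. This has probability $e^{-\eps}$. Both components of
the label have been multiplied by $e^{-\eps/2}$, whatever $\zeta$ is, so the
coherence does not change.
\end{itemize}
In each case the logical qubit is decoupled from the rest of the system on the
return to stage $3$. The probabilities do not depend on $\theta$, and every cycle
ends by the time $T$. Thus $\Theta=\E\prod_{i\le n}y_i$, where $n$ is the number
of cycles of the first two kinds and $y_i$ are their factors.

By Lemma \ref{l51}, $|1-y_i|\le C\delta^\ell$ and $|\pt y_i|\le C\delta$ at
$\theta=0$. The mean derivative of the factor of one cycle is
\[
\int_0^\delta\frac\kappa2e^{-\kappa v}\bigl(i\lambda g\delta+O(\delta^2)\bigr)dv
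=\frac{1-e^{-\eps}}2\bigl(i\lambda g\delta+O(\delta^2)\bigr).
\]
A cycle is counted in $n$ with probability $1-e^{-\eps}$, and $\delta\le1/\kappa$
is small. Therefore
\[
|\pt\Theta|\ge c\delta\,\E n-C\delta^{\ell+1}\,\E n(n-1).
\]
The openings of cycles form a subset of a Poisson process of rate $\kappa$ on
$[0,T-3\delta]$. This subset includes every point with no other point in the
preceding time $3\delta$. So $\E n\ge c\kappa T\eps$. Also $n$ is dominated by a
Poisson variable of mean $\kappa T\eps$, which gives
$\E n(n-1)\le(\kappa T\eps)^2$. Hence
\[
|\pt\Theta|\ge\eps^2T\,(c-C\eps^{\ell+1}\tau).
\]
Take $\eps^{\ell+1}=c_0/(1+\tau)$ with a small $c_0$, and apply \eqref{coh}. \qed

\section{Sharpness of the upper exponent}

In this section we prove Theorem \ref{t4}. Let $\ell\ge2$, let $\Hh$ have the
orthonormal basis $e_*,e_0,\dots,e_\ell$, and put
\[
L=\sum_{n=1}^\ell|e_{n-1}\ra\la e_n|,\qquad
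G=L^\ell+(L^*)^\ell=|e_0\ra\la e_\ell|+|e_\ell\ra\la e_0|,\qquad D=\tfrac12L^*L .
\]
Every $A\in\Ss_{\ell-1}$ has $\la e_0,Ae_\ell\ra=0$, so the depth is $\ell$.

The ancilla consists of the logical qubit $\zeta$, a \emph{flag} qubit, and a
classical \emph{mode} with values $0$ and $1$. The probe and the flag will stay in
the span of $e_*\otimes|0\ra$ and $e_n\otimes|1\ra$, $0\le n\le\ell$. This span is
invariant under $L$, $L^*$ and $G$, and we identify it with $\Hh$. A measurement
of the flag, which is an operation on the ancilla, then measures the projections
$Q_0=|e_*\ra\la e_*|$ and $Q_1=1-Q_0$.

Let $0<\eps\le1$ and $\delta=\eps/\kappa$. The protocol runs for
$M=\lfloor T/\delta\rfloor$ periods of length $\delta$, after which the control is
switched off. It starts from $e_*$ in mode $0$. For $0\le t\le\delta$ put
\[
a(t)=\kappa\min(t,\delta-t),\qquad
u(t)=\cos a(t)\,e_*+\sin a(t)\,\frac{e_0+e_\ell}{\sqrt2},
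\]
\[
v=\dot u+(D-\la u,Du\ra)u,\qquad V=i\bigl(|v\ra\la u|-|u\ra\la v|\bigr).
\]
Then $v\perp u$, $\|V\|\le\kappa+1\le2\kappa$, and $(-iV-D)u=\dot u-\la u,Du\ra u$.
So, in the absence of jumps, $V$ moves $e_*$ along $\gamma(t)u(t)$, where
$\gamma(t)=\exp(-\int_0^t\la u,Du\ra)$. Note that $u(\delta)=e_*$, and that the
probability of a jump is $1-\gamma(\delta)^2\le\eps^2\delta$.

Let $S_\zeta$ multiply $e_\ell$ by $\zeta$ and fix the other basis vectors. During
a period in mode $0$ we apply the Hamiltonian $S_\zeta V(t)S_\zeta$. During a
period in mode $1$ we apply the jump operators $\sqrt\kappa\,|e_*\ra\la e_n|$,
$0\le n\le\ell$. At the end of each period we measure the flag and set the mode
equal to the result. If the mode changes from $0$ to $1$, we also apply the phase
$|\zeta\ra\mapsto\zeta|\zeta\ra$. The strength is at most $3\kappa=\Omega$.

A period in mode $0$ always starts from $e_*$. Let $W^\zeta$ be its isometry, and
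put
\[
\Psi_\zeta=(Q_0+\zeta Q_1)W^\zeta e_*,\qquad y_f=\la\Psi_-,Q_f\Psi_+\ra\quad(f=0,1).
\]
In mode $1$ the evolution does not involve $\zeta$, and the probe returns to $e_*$
at rate $\kappa$ whatever its state is. Therefore
\begin{equation}\label{matrix}
\Theta=(A^M\mathbf 1)_0,\qquad
A=\begin{pmatrix}y_0&y_1\\1-e^{-\eps}&e^{-\eps}\end{pmatrix},\qquad
\mathbf 1=\begin{pmatrix}1\\1\end{pmatrix},
\end{equation}
with rows and columns indexed by the modes. Since $|y_0|+|y_1|\le1$, the matrix
$A$ is a contraction in the maximum norm. Put $q=\int_0^\delta\sin^2a(t)\,dt$, so
that $q\asymp\eps^2\delta$.

\begin{lem}\label{l61}
At $\theta=0$,
\[
y_0+y_1=1+O(\eps^4\delta^\ell),\qquad|y_1|\le\eps^2\delta,
\]
\[
\pt y_0=-2iq+O(\eps^2\delta^{3/2}),\qquad\pt y_1=O(\eps^2\delta^{3/2}).
\]
\end{lem}

\begin{proof}
Let $\Psi^\circ$ be the vector that replaces $\Psi_\zeta$ if the Hamiltonian is
switched off at the first jump. It does not depend on $\zeta$. Indeed, its value
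at the empty configuration is $\gamma(\delta)e_*$. The first jump produces $\zeta$
times a multiple of $e_{\ell-1}$ that does not depend on $\zeta$. After that the
vector stays in the range of $Q_1$, so the factor $\zeta$ is cancelled.

The Hamiltonian vanishes on $e_1,\dots,e_{\ell-1}$. So switching it off matters
only after the $\ell$-th jump, which occurs with probability at most
$\eps^2\delta^\ell$. From then on it changes the isometry by at most
$\int\|V\|\le2\eps$, as noted after \eqref{duh}. Hence
$\|\Psi_\zeta-\Psi^\circ\|^2\le4\eps^4\delta^\ell$, and
\begin{equation}\label{close}
\|\Psi_+-\Psi_-\|\le4\eps^2\delta^{\ell/2}.
\end{equation}
The matrices $iV$, $D$, $L$ are real, and so are the vectors $\Psi_\pm$. Thus
$y_0+y_1=1-\frac12\|\Psi_+-\Psi_-\|^2$, which gives the first claim. The flag can
end at $1$ only after a jump, so $\|Q_1\Psi_\zeta\|^2\le\eps^2\delta$. This gives
the second claim.

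At every time in the period the probe is outside $e_*$ with probability
$O(\eps^2)$, and $Ge_*=0$. By \eqref{duh}, $\|\pt\Psi_\zeta\|\le C\eps\delta$.
Together with the bound on $Q_1\Psi_\zeta$, this gives
$\pt y_1=O(\eps^2\delta^{3/2})$. Finally, the mean of $G$ at time $t$ is
$\zeta\sin^2a(t)+O(\eps^2\delta)$. So \eqref{duh} yields
$\la\Psi_\zeta,\pt\Psi_\zeta\ra=-i\zeta q+O(\eps^2\delta^2)$. By \eqref{close},
\[
\pt(y_0+y_1)=\la\pt\Psi_-,\Psi_-\ra+\la\Psi_+,\pt\Psi_+\ra+O(\eps^3\delta^{1+\ell/2})
=-2iq+O(\eps^2\delta^2).\qedhere
\]
\end{proof}

\emph{Proof of Theorem \ref{t4}.} Take $\eps^{\ell+3}=c_0/(1+\tau)$ with a small
$c_0$, and put $\mu=M\eps^4\delta^\ell$. Then $\mu\le C\eps^{\ell+3}\tau\le Cc_0$.
Let $\theta=0$. By Lemma \ref{l61} and the contraction property,
$A^k\mathbf 1=\mathbf 1+O(\mu)$ for $k\le M$. The recursion
$(A^{k+1})_{01}=(A^k)_{00}\,y_1+(A^k)_{01}\,e^{-\eps}$ gives
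\[
|(A^k)_{01}|\le\frac{|y_1|}{1-e^{-\eps}}\le C\delta,
\]
and so $(A^k)_{00}=1+O(\mu+\delta)$. Differentiating \eqref{matrix}, we obtain
\[
\pt\Theta=\sum_{k=0}^{M-1}(A^k)_{00}\sum_{f=0,1}\pt y_f\,(A^{M-1-k}\mathbf 1)_f
=-2iqM\bigl(1+O(\mu+\sqrt\delta)\bigr).
\]
For small $c_0$ and large $\kappa$ this gives $|\pt\Theta|\ge c\eps^2T$. By
\eqref{coh}, $\Ii\ge cT^2(1+\tau)^{-4/(\ell+3)}$. \qed

\begin{thebibliography}{99}

\bibitem{AWM} C. Ahn, H. M. Wiseman, G. J. Milburn, \emph{Quantum error correction
for continuously detected errors}, Phys. Rev. A \textbf{67} (2003), 052310.

\bibitem{AVAR} G. Arrad, Y. Vinkler, D. Aharonov, A. Retzker, \emph{Increasing
sensing resolution with error correction}, Phys. Rev. Lett. \textbf{112} (2014), 150801.

\bibitem{BC} S. L. Braunstein, C. M. Caves, \emph{Statistical distance and the
geometry of quantum states}, Phys. Rev. Lett. \textbf{72} (1994), 3439--3443.

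\bibitem{Con} L. O. Conlon, Y.-X. Wang, E. Abbasgholinejad, V. V. Albert,
M. J. Gullans, A. V. Gorshkov, \emph{Fault-tolerant Heisenberg-limited quantum
sensing}, arXiv:2608.00171.

\bibitem{DCS} R. Demkowicz-Dobrza\'nski, J. Czajkowski, P. Sekatski, \emph{Adaptive
quantum metrology under general Markovian noise}, Phys. Rev. X \textbf{7} (2017), 041009.

\bibitem{DSFK} W. D\"ur, M. Skotiniotis, F. Fr\"owis, B. Kraus, \emph{Improved quantum
metrology using quantum error correction}, Phys. Rev. Lett. \textbf{112} (2014), 080801.

\bibitem{EMD} B. M. Escher, R. L. de Matos Filho, L. Davidovich, \emph{General
framework for estimating the ultimate precision limit in noisy quantum-enhanced
metrology}, Nature Phys. \textbf{7} (2011), 406--411.

\bibitem{FI} A. Fujiwara, H. Imai, \emph{A fibre bundle over manifolds of quantum
channels and its application to quantum statistics}, J. Phys. A \textbf{41} (2008), 255304.

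\bibitem{KLSL} E. M. Kessler, I. Lovchinsky, A. O. Sushkov, M. D. Lukin, \emph{Quantum
error correction for metrology}, Phys. Rev. Lett. \textbf{112} (2014), 150802.

\bibitem{KGAD} S. Kurdzia\l ek, W. G\'orecki, F. Albarelli, R. Demkowicz-Dobrza\'nski,
\emph{Using adaptiveness and causal superpositions against noise in quantum
metrology}, Phys. Rev. Lett. \textbf{131} (2023), 090801.

\bibitem{KFLJ} H. Kwon, U. R. Fischer, S.-W. Lee, L. Jiang, \emph{Restoring Heisenberg
scaling in time via autonomous quantum error correction}, npj Quantum Inf.
\textbf{12} (2026), 103; arXiv:2504.13168.

\bibitem{LP} G. Last, M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge
University Press, 2018.

\bibitem{Leb} J. Lebreuilly, K. Noh, C.-H. Wang, S. M. Girvin, L. Jiang,
\emph{Autonomous quantum error correction and quantum computation}, arXiv:2103.05007.

\bibitem{Mey} P.-A. Meyer, \emph{Quantum Probability for Probabilists}, Lecture Notes
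in Math. 1538, Springer, 1993.

\bibitem{RSZM} F. Reiter, A. S. S\o rensen, P. Zoller, C. A. Muschik, \emph{Autonomous
quantum error correction and application to quantum sensing with trapped ions},
arXiv:1702.08673.

\bibitem{SXZ} H. Sahu, Q. Xu, S. Zhou, \emph{Achieving the Heisenberg limit using
fault-tolerant quantum error correction}, arXiv:2601.05457.

\bibitem{SSKD} P. Sekatski, M. Skotiniotis, J. Ko\l ody\'nski, W. D\"ur, \emph{Quantum
metrology with full and fast quantum control}, Quantum \textbf{1} (2017), 27.

\bibitem{SMMN} N. Shettell, W. J. Munro, D. Markham, K. Nemoto, \emph{Practical limits
of error correction for quantum metrology}, arXiv:2101.02823.

\bibitem{ST} S. Shravan, T. G. Thurtell, \emph{Heisenberg-limited metrology in the
presence of non-Markovian noise with finite control rates}, arXiv:2607.12913.

\bibitem{Z24} S. Zhou, \emph{Limits of noisy quantum metrology with restricted quantum
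controls}, arXiv:2402.18765.

\bibitem{ZJ20} S. Zhou, L. Jiang, \emph{Optimal approximate quantum error correction
for quantum metrology}, Phys. Rev. Research \textbf{2} (2020), 013235.

\bibitem{ZJ21} S. Zhou, L. Jiang, \emph{Asymptotic theory of quantum channel
estimation}, PRX Quantum \textbf{2} (2021), 010343.

\bibitem{ZZPJ} S. Zhou, M. Zhang, J. Preskill, L. Jiang, \emph{Achieving the Heisenberg
limit in quantum metrology using quantum error correction}, Nature Commun.
\textbf{9} (2018), 78.

\end{thebibliography}

\end{document}
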